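\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\calL}{{\mathcal{L}}}
\newcommand{\ol}{\overline}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{t0}{Theorem}
\newtheorem*{t1}{Theorem 1}
\newtheorem*{t2}{Theorem 2}
\newtheorem*{t3}{Theorem 3}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Zeros of Orthogonal Polynomials Without Positivity]{Zeros of Orthogonal Polynomials \\ Without Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

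\begin{abstract}
Are poles the only obstruction to the convergence of diagonal Pad\'e approximants? Gonchar proved that they are, provided all indices are normal and the poles stay in a convex set. We show that neither hypothesis can be removed. Our main result is a bounded complex Jacobi matrix whose orthogonal polynomials have no zeros in a Jordan domain about infinity, although the approximants diverge there and the Weyl function has no analytic continuation to that domain. Without normality, poles in $\abs{z}\leq 1$ force convergence in $\abs{z}>3$, and $3$ is sharp. We also prove that the zeros detect the whole spectrum if it has no interior, its extreme points always, and its whole boundary for random Jacobi matrices.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

Let $f(z)=\sum_{j\geq0}\mu_jz^{-j-1}$ be a formal series with complex coefficients, and define a linear functional by $\calL(x^j)=\mu_j$. For each $n$, there is a polynomial $P\neq0$ of degree at most $n$ with $\calL(x^jP)=0$ for $j<n$. Equivalently, for some polynomial $Q$,
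\begin{equation} \label{1.1}
P(z)f(z)-Q(z)=O(z^{-n-1})
\end{equation}
The diagonal Pad\'e approximant $\pi_n=Q/P$ does not depend on the choice of $P$. The index $n$ is \emph{normal} if every such $P$ has degree exactly $n$. We then write $P_n$ for the monic one; its zeros are the poles of $\pi_n$. If all indices are normal, there are $a_n\in\bbC\setminus\{0\}$ and $b_n\in\bbC$ with
\begin{equation} \label{1.2}
P_{n+1}(z)=(z-b_{n+1})P_n(z)-a_n^2P_{n-1}(z)
\end{equation}
Let $J$ be the symmetric tridiagonal matrix with diagonal $b_n$ and off-diagonal $a_n$. The zeros of $P_n$ are the eigenvalues of its $n\times n$ corner. If $J$ is bounded, then $f(z)=\mu_0[(z-J)^{-1}]_{11}$ for large $z$. We say that $z_0$ \emph{attracts zeros} if each neighborhood of $z_0$ contains zeros of infinitely many $P_n$, and we let $Z$ be the closed set of such points.

When $\calL$ comes from a positive measure $d\mu$ of compact, infinite support in $\bbR$, so that $\spec(J)=\supp(d\mu)$, three things are known:
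\begin{enumerate}
\item Every point of $\spec(J)$ attracts zeros.
\item The $\pi_n$ converge locally uniformly in every domain that is free of zeros.
\item A point outside $\spec(J)$ has a neighborhood in which $P_n$ and $P_{n+1}$ never both vanish somewhere.
\end{enumerate}
The first two are classical. The third is due to Denisov and Simon \cite{DS}, who sharpened a result of Ambroladze \cite{Amb}. Together, (1) and (3) let one read off the support from the zeros.

Statement (3) does not need positivity; see Beckermann \cite{B1,B2}. Our subject is (1) and (2). It is well known that spurious poles can destroy the convergence of $\pi_n$ \cite{Bus,Lub}. The basic converse question, whether anything else can, is discussed for example in \cite{Adu,B2}. The main general result on it is the following.

\begin{t0}[Gonchar \cite{Gon}] Suppose that all indices are normal and that the poles of all $\pi_n$ lie in a compact convex set $K$. Then the $\pi_n$ converge locally uniformly outside $K$.
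\end{t0}

Gonchar also allows an exceptional set of capacity zero. We show first that normality is needed, even for a disk, and we find exactly what is lost without it.

\begin{t1} If the poles of all $\pi_n$ lie in $\abs{z}\leq1$, then the $\pi_n$ converge locally uniformly in $\abs{z}>3$. There is an $f$ for which all these poles lie in $\abs{z}<1$, and whose series diverges whenever $\abs{z}<3$.
\end{t1}

In terms of expansions at the origin, a power series can have radius of convergence $1/3$ while none of its diagonal Pad\'e approximants has a pole in the closed unit disk.

Next we keep normality and drop convexity. A good deal of (1) survives. Following Davies \cite{Dav}, we call $J$ \emph{pseudo-ergodic} if the pairs $(a_n,b_n)$ lie in a compact set $\mathcal A\subset(\bbC\setminus\{0\})\times\bbC$, and every finite word over $\mathcal A$ is a limit of blocks of consecutive pairs. Independent, identically distributed pairs whose law has support $\mathcal A$ have this property almost surely.

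\begin{t2} Let $J$ be bounded and $z_0\in\spec(J)$. Then $z_0$ attracts zeros in each of the following cases:
\begin{enumerate}
\item[(i)] $z_0$ is not in the closure of the interior of $\spec(J)$.
\item[(ii)] $z_0$ is an extreme point of the convex hull of $\spec(J)$.
\item[(iii)] $J$ is pseudo-ergodic and $z_0\in\partial\spec(J)$.
\end{enumerate}
\end{t2}

The $\pi_n$ converge in any domain about infinity that avoids both $Z$ and $\spec(J)$ \cite{B1,B2}. So (ii) is a local, spectral form of Gonchar's theorem. Parts (i) and (iii) extend that theorem to arbitrary domains about infinity when $\spec(J)$ has no interior or $J$ is pseudo-ergodic. Part (i) covers every $J$ that is a compact perturbation of a selfadjoint one. For summable dissipative perturbations, see Marletta and Naboko \cite{MN}.

Part (iii) applies to the random hopping model, where $b_n=0$ and $a_n^2=\pm1$. Chandler-Wilde, Chonchaiya, and Lindner \cite{CCL} proved that the eigenvalues of all finite matrices of this form lie in the almost sure spectrum $\Sigma$, and conjectured that they are dense in $\Sigma$. By (iii), their closure contains $\partial\Sigma$. Thus $\Sigma$ is this closure with some of its holes, possibly none, filled in. We do not prove that no hole is filled.

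Our main result is that, in general, (1) and (2) are both false.

\begin{t3} There exist a series $f$, with all indices normal and $J$ bounded, and a Jordan domain $D$ in the Riemann sphere with $\infty\in D$, such that
\begin{enumerate}
\item[(i)] no $P_n$ has a zero in $\ol D$;
\item[(ii)] the sequence $\pi_n$ is unbounded at a point of $D$;
\item[(iii)] $f$ has no analytic continuation to $D$.
\end{enumerate}
In particular, $D$ meets the outer boundary of $\spec(J)$.
\end{t3}

Sections~\ref{s2}, \ref{s3}, and \ref{s4} prove Theorems 1, 2, and 3, in that order, and can be read independently.

\section{Zeros in a Disk} \label{s2}

We may assume that $f$ is not rational. We use the following standard facts about continued fractions \cite[Chapter~2]{NS}. Let $0=n_0<n_1<\cdots$ be the normal indices, $R_k=P_{n_k}$, and $\Pi_k=\pi_{n_k}$. Then $\pi_n=\Pi_k$ for $n_k\leq n<n_{k+1}$, and there are constants $h_k\neq0$ with
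\begin{equation} \label{2.1}
R_{k+1}\equiv-\frac{h_k}{h_{k-1}}R_{k-1}\pmod{R_k},\qquad \Pi_{k+1}-\Pi_k=\frac{h_k}{R_kR_{k+1}}
\end{equation}
Conversely, let $R_0=1,R_1,R_2,\dots$ be polynomials, not necessarily monic, of strictly increasing degrees $n_k$, with
\begin{equation} \label{2.2}
R_{k+1}\equiv R_{k-1}\pmod{R_k}\qquad (k\geq1)
\end{equation}
Then consecutive $R_k$ are coprime, and the $R_k$ are the denominators of the approximants to the formal series $f=\sum_k(-1)^k/(R_kR_{k+1})$. The $\Pi_k$ are the partial sums of this expression.

There is a lot of freedom in \eqref{2.2}. Part (a) below is in the spirit of MacLane's theorem \cite{Mac} on polynomials with zeros on a curve.

\begin{lemma} \label{L2.1} Let $R_0,\dots,R_k$ be given, $k\geq1$. In each of the following cases, \eqref{2.2} has solutions $R_{k+1}$ of arbitrarily high degree with the stated property.
\begin{enumerate}
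\item[(a)] If the zeros of $R_k$ lie inside a circle, those of $R_{k+1}$ can be simple and on that circle.
\item[(b)] If the zeros of $R_k$ are simple and on a circle, those of $R_{k+1}$ can be arbitrarily close to its center.
\item[(c)] Suppose the zeros $\zeta_j$ of $R_k$ are simple, and $\abs{z_0-c}<\abs{\zeta_1-c}<\abs{\zeta_j-c}$ for $j\neq1$. Then the zeros of $R_{k+1}$ can be arbitrarily close to the set $\{c,\zeta_2,\dots,\zeta_{n_k}\}$, with $\abs{R_{k+1}(z_0)}$ arbitrarily small.
\end{enumerate}
\end{lemma}

\begin{proof} In (a) and (b), we may take the circle to be $\abs{z}=1$.

(a) Let the polynomial $h$ interpolate branches of $\log R_{k-1}$ at the zeros of $R_k$, with multiplicity. A long Taylor section of $e^h$, after a small correction of degree less than $n_k$, is a polynomial $A_0\equiv R_{k-1}\pmod{R_k}$ with no zeros in $\abs{z}\leq1$. Try
\[
R_{k+1}(z)=A(z)+z^d\,\ol{A(1/\bar z)},\qquad A=A_0+H,\quad\deg H<n_k
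\]
The remainder of the second term modulo $R_k$ is a real linear function of $A$, whose norm tends to $0$ as $d\to\infty$. So for large $d$, we can solve \eqref{2.2} with $H$ small. Then $z^d\,\ol{A(1/\bar z)}/A(z)$ is a Blaschke product of degree $d$, and it equals $-1$ at $d$ distinct points of the circle.

(b) Let $m=n_k$. Take $R_{k+1}=(z^m+H)^d$, where $\deg H<m$ and
\[
1+\zeta^{-m}H(\zeta)=\bigl(\zeta^{-md}R_{k-1}(\zeta)\bigr)^{1/d}
\]
at each zero $\zeta$ of $R_k$. With the principal root, the right side tends to $1$ as $d\to\infty$, so $H\to0$.

(c) Take
\[
R_{k+1}(z)=(z-c)^d\sum_j\frac{R_{k-1}(\zeta_j)}{(\zeta_j-c)^dR_k'(\zeta_j)}\,\frac{R_k(z)}{z-\zeta_j}
\]
As $d\to\infty$, the term $j=1$ dominates the sum.
\end{proof}

\begin{proof}[Proof of Theorem 1] For the first assertion, we use monic $R_k$ and scale $f$ so that $h_0=1$. By \eqref{2.1} and induction, the resultant of $R_k$ and $R_{k+1}$ has modulus $\prod_{j=1}^k\abs{h_j/h_{j-1}}^{n_j}$. It is also a product of $n_kn_{k+1}$ differences of zeros. Therefore
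\[
n_k\log\abs{h_k}-\sum_{j<k}(n_{j+1}-n_j)\log\abs{h_j}\leq n_kn_{k+1}\log2
\]
By induction, $\log\abs{h_k}\leq(n_k+n_{k+1})\log2$. Hence
\[
\abs{\Pi_{k+1}(z)-\Pi_k(z)}\leq\Bigl(\frac{2}{\abs{z}-1}\Bigr)^{n_k+n_{k+1}}
\]
which is summable for $\abs{z}>3$.

For the example, start from $R_1=z$. Suppose all zeros so far lie in $\abs{z}<1$, and fix a small $\veps>0$. Steps (a) and (b) bring the zeros close to $0$. If they are close to $x\in(-1,0]$, apply (a) and (b) with the circle of center $x-\frac13(1+x)$ and radius $\frac12(1+x)$. This circle surrounds $x$ and lies in the unit disk. After finitely many such moves, we reach an $R_k$ whose zeros are simple and within $\veps$ of $-1$.

Now apply (c), with $c$ a generic point of the disk within $\veps$ of $1$, and $z_0=3-5\veps$. We can arrange that $\abs{\Pi_{k+1}(z_0)}>1/\veps$. Then begin again with $\veps/2$. If $n_{k+2}$ is large enough, $f$ and $\Pi_{k+1}$ share so many Laurent coefficients that a partial sum of the series $\sum\mu_jz^{-j-1}$ exceeds $1/\veps$ in modulus at $z_0$. So for every $r<3$, the partial sums are unbounded on $\abs{z}\geq r$, and the series diverges for $\abs{z}<3$.
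\end{proof}

\section{Points of the Spectrum That Attract Zeros} \label{s3}

In this section $J$ is bounded, and $\rho(J)$ is its resolvent set. Let $p_n=P_n/(a_1\cdots a_n)$ and $v_n=(p_n,a_{n+1}p_{n+1})$, and put
\[
K_n=\sum_{j=0}^n\abs{p_j}^2,\qquad M_n=\|v_n\|,\qquad E_n^2=\abs{a_{n+1}}^2(\abs{p_n}^2+\abs{p_{n+1}}^2)
\]
Constants are independent of $n$ and locally uniform in $z$. By \eqref{1.2}, $E_n^2\leq CM_n^2\leq CK_n$.

Our first lemma is the complex form of \cite[Lemma~2.2]{DS}, together with its converse. It is known \cite{AKV,B2}; we include the short proof.

\begin{lemma} \label{L3.1} $z\in\rho(J)$ if and only if $K_n(z)\leq CE_n(z)^2$ for some $C$ and all $n$. In that case, $M_n\geq c\,\theta^{n-m}M_m$ for all $n\geq m$, with $c>0$ and $\theta>1$.
\end{lemma}

\begin{proof} Applying $J-z$ to $(p_0,\dots,p_n,0,\dots)$ gives a vector of length $E_n$. This proves necessity, with $C=\|(J-z)^{-1}\|^2$.

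Conversely, the inequality gives $K_{n+1}\geq(1+c)K_{n-1}$ and $M_n^2\asymp K_n$, and so the growth estimate. Let $q_n$ be a second solution of the recursion for $p_n$, with $a_{n+1}(p_nq_{n+1}-p_{n+1}q_n)=1$. Choose $\gamma_n$ so that $(q_n,q_{n+1})-\gamma_n(p_n,p_{n+1})$ is orthogonal to $(p_n,p_{n+1})$. This vector has length $1/E_n$. The recursion then gives $\abs{\gamma_{n+1}-\gamma_n}M_{n+1}\leq CK_n^{-1/2}$. So $\gamma_n$ has a limit $\gamma$, with $\abs{\gamma-\gamma_n}\leq C/K_n$, and $y_n=q_n-\gamma p_n$ is $O(K_n^{-1/2})$. The Green kernel $p_{\min(m,n)}y_{\max(m,n)}$ therefore decays exponentially in $\abs{m-n}$, and it defines a bounded inverse of $J-z$.
\end{proof}

For the rest of the section, suppose that
\begin{equation} \label{3.1}
z_0\in\partial\spec(J)\setminus Z
\end{equation}
Let $\Omega$ be the component of the open set $\rho(J)\cup(\bbC\setminus Z)$ that contains $z_0$. It meets $\rho(J)$. Let $T_{m,n}(z)$ be the transfer matrix taking $v_m$ to $v_n$. It is the product of the matrices
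\[
T_{j,j+1}=\frac{1}{a_{j+1}}\begin{pmatrix}0&1\\-a_{j+1}^2&z-b_{j+2}\end{pmatrix}
\]
which have determinant one. The use of normal families in the next proof follows \cite{B1}.

\begin{lemma} \label{L3.2} Locally on $\Omega$, we have $E_n\asymp M_n$ and $M_{n+1}\geq cM_n$, and $\log M_n$ is within $O(1)$ of a harmonic function. Moreover, for $m\leq n$,
\begin{equation} \label{3.2}
\max\Bigl(\frac{M_n}{M_m},\frac{M_m}{M_n}\Bigr)\leq\|T_{m,n}\|\leq C\sum_{j=m}^n\frac{M_mM_n}{M_j^2}
\end{equation}
\end{lemma}

\begin{proof} We claim that the $r_n=P_{n+1}/P_n$ form a normal family of meromorphic functions on $\Omega$. By the Christoffel--Darboux formula, the spherical derivative of $r_n$ is at most $K_n/M_n^2$, which is bounded locally on $\rho(J)$. On a disk free of zeros for large $n$, the function $z-b_{n+1}-r_n=a_n^2P_{n-1}/P_n$ omits $0$, $\infty$, and $z-b_{n+1}$. Along a subsequence with $b_{n+1}\to b$, Montel's theorem gives normality away from $b$. The maximum and minimum principles give it at $b$. This proves the claim.

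By equicontinuity, each point has a neighborhood on which, for each $n$, one component of $v_n$ is comparable to $M_n$. This gives the statement about $\log M_n$.

Next, $E_n^2/M_n^2=(\abs{a_{n+1}}^2+\abs{r_n}^2)/(1+\abs{r_n}^2)$. Suppose this tends to $0$ along a subsequence, at points tending to $z\in\Omega$. By Lemma~\ref{L3.1}, $z\notin\rho(J)$, so $z\notin Z$. Then $a_{n+1}\to0$ and, by Hurwitz's theorem, $r_n\to0$ on all of $\Omega$. This contradicts Lemma~\ref{L3.1} at points of $\Omega\cap\rho(J)$. So $E_n\asymp M_n$.

It follows that $\abs{a_{n+1}p_{n+1}}\geq cM_n$ whenever $a_{n+1}$ is small. Hence in all cases $M_{n+1}\geq c\|T_{n,n+1}\|M_n\geq cM_n$. In orthonormal bases with first vectors $v_j/M_j$, the matrix $T_{j,j+1}$ is triangular. Its diagonal entries have moduli $(M_{j+1}/M_j)^{\pm1}$, and its remaining entry is $O(M_{j+1}/M_j)$. Multiplying gives \eqref{3.2}.
\end{proof}

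By this lemma, Harnack's principle applies as $l\to\infty$ to the functions $l^{-1}\log(M_n/M_m)$ with $0\leq n-m\leq l$. That is, if they are bounded at one point, a subsequence converges locally uniformly on $\Omega$ to a harmonic function.

\begin{proposition} \label{P3.3} Under \eqref{3.1}, there are integers $m_i$ and $l_i\to\infty$, and a harmonic function $u$ on $\Omega$, with $u(z_0)=0$, $u>0$ on $\Omega\cap\rho(J)$, and
\begin{equation} \label{3.3}
l_i^{-1}\log\|T_{m_i,m_i+l_i}\|\to\abs{u}\quad\text{locally uniformly on }\Omega
\end{equation}
\end{proposition}

\begin{proof} For each $l$, there is an $m$ with $M_{m+l}(z_0)\leq2M_m(z_0)$. Otherwise, Lemma~\ref{L3.2} would give $K_n\leq CM_n^2\leq CE_n^2$ at $z_0$, and $z_0$ would lie in $\rho(J)$. Along a subsequence, $l^{-1}\log(M_{m+\lfloor sl\rfloor}/M_m)$ converges to a harmonic function $U_s$ for each rational $s\in[0,1]$.

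For $s<s'$, we have $U_{s'}-U_s\geq-C(s'-s)$ locally on $\Omega$. At each $z\in\Omega\cap\rho(J)$, we have $U_{s'}-U_s\geq c(z)(s'-s)$ with $c(z)>0$. By continuity, $U_s(z_0)$ is nondecreasing in $s$. Since $U_1(z_0)\leq0$, it vanishes for all $s$. Harnack's inequality now gives $U_{s'}-U_s=O(s'-s)$. So $U_s$ extends to a Lipschitz function of $s\in[0,1]$. Since $M_{n+1}\geq cM_n$, the convergence is uniform in $s$.

Choose $s_0\in(0,1)$ at which $U_s(z)$ is differentiable in $s$ for a countable dense set of $z$. The difference quotients then converge locally uniformly to a harmonic function $u$, which vanishes at $z_0$ and is positive on $\Omega\cap\rho(J)$. Passing to short subblocks starting at $s_0$, and to a diagonal sequence, we get $m_i$ and $l_i$ with
\[
l_i^{-1}\log(M_{m_i+\lfloor sl_i\rfloor}/M_{m_i})\to su
\]
uniformly for $s\in[0,1]$. Now \eqref{3.2} gives \eqref{3.3}.
\end{proof}

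\begin{proof}[Proof of Theorem 2] In each case $z_0\in\partial\spec(J)$. Suppose $z_0\notin Z$, and take $u$ from Proposition~\ref{P3.3}. Since $u$ is not constant, $\{u<0\}$ is an open subset of $\spec(J)$ with $z_0$ in its closure. This proves (i).

(ii) We may assume that $z_0=0$ and $\spec(J)\subset\{\Real z\leq0\}$. The set $\Omega$ contains the complement of the convex hull of $\spec(J)$. The functions in \eqref{3.3} are nonnegative and subharmonic on $\bbC$. Since $T_{m,m+l}$ has degree $l$, they are at most $\log^+\abs{z}+C$. A subsequence therefore converges in $L^1_{\rm loc}$ to
\[
V(z)=\int\log\abs{z-x}\,d\nu(x)+\text{const}
\]
where $\nu\geq0$ is supported in the convex hull, and $V=\abs{u}$ on $\Omega$.

Since $u>0$ for $\Real z>0$, Hopf's lemma gives $\partial_xu(0)>0$. Thus $V(\veps)-V(-\veps)=O(\veps^2)$. But this difference is the integral of the nonnegative function $\log\abs{(\veps-x)/(\veps+x)}$. Dividing by $\veps$ and using Fatou's lemma, we get $\int\abs{\Real x}\,\abs{x}^{-2}d\nu(x)=0$. So $\nu$ lives on the imaginary axis. Near $0$, its support is $\{u=0\}$, an analytic arc through $0$ that lies in $\spec(J)$. This arc is therefore a segment, and $0$ is not an extreme point.

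(iii) If $(a^2,b)$ is constant on $\mathcal A$, then $\spec(J)$ is a segment and (i) applies. Assume it is not. Let $w_i$ be the word formed by the pairs $(a_n,b_n)$ with $m_i<n\leq m_i+l_i+1$, which determines $T_{m_i,m_i+l_i}$. Fix $(a,b)\in\mathcal A$. By pseudo-ergodicity, there are places $m_i'$ preceded by an approximate run of $i$ letters $(a,b)$ and followed by an approximate copy of $w_i$. We make the errors tend to $0$ so fast that $T_{m_i',m_i'+l_i}-T_{m_i,m_i+l_i}\to0$ locally uniformly.

Along a subsequence, $a_n^2P_{n-1}/P_n$ with $n=m_i'$ converges spherically on $\Omega$ to a function $\chi$. On $\Omega\cap\rho(J)$, the solution $p_n$ decays exponentially to the left. So in the limit it is a geometric sequence along the run, and
\begin{equation} \label{3.4}
\chi(z)\bigl(z-b-\chi(z)\bigr)=a^2
\end{equation}
By analytic continuation, \eqref{3.4} holds on $\Omega$.

On $\Omega\cap\rho(J)$, Lemma~\ref{L3.1} and \eqref{3.2} give $\|T_{m,n}\|\asymp M_n/M_m$. Hence $l_i^{-1}\log(M_{m_i'+l_i}/M_{m_i'})\to u$ there. By Harnack's principle and unique continuation, this holds on all of $\Omega$. So where $u<0$, the matrices $T_{m_i,m_i+l_i}$ send the unit vectors $v_{m_i'}/M_{m_i'}$ to vectors tending to $0$. As the determinant is one, any two such sequences of unit vectors are asymptotically parallel. Therefore $\chi$ is the same for any two letters $(a,b)$. Since $\chi$ is not constant, \eqref{3.4} determines $a^2$ and $b$. This is a contradiction.
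\end{proof}

\section{An Example of a Singularity That Attracts No Zeros} \label{s4}

The example is built from long blocks of slowly varying recursion coefficients. Within a block, the two characteristic roots exchange dominance, but the polynomials go on following the same root for a long time. In dynamics, this is known as delayed loss of stability \cite{Nei}. During the delay, the approximants become exponentially large while no zeros arrive. The difficulty is to do this infinitely often, since each block dislodges poles left by the earlier ones. We will steer these poles around $D$ one at a time.

We first describe one block. For large $N$, let
\[
d_n=1-\frac{2n+1}{N},\qquad c_n=\frac{n(N-n)}{N^2}
\]
and define $L_0,\dots,L_N$ by $L_{-1}=0$, $L_0=1$, and
\begin{equation} \label{4.1}
L_{n+1}=(z-d_n)L_n+c_nL_{n-1}
\end{equation}
These are the Laguerre polynomials $L_n^{(-N)}(-Nz)$, made monic. In particular, $L_N=z^N$.

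Let $T$ be the corresponding $N\times N$ Jacobi matrix, with diagonal $d_0,\dots,d_{N-1}$ and off-diagonal $i\sqrt{c_n}$. By Gershgorin's theorem, applied to the Hermitian parts of $e^{i\theta}T$, the numerical range of $T$ lies in $\abs{z}\leq1+o(1)$. Since $d_{N-1-n}=-d_n$ and $c_{N-n}=c_n$, the lower right corner of $T$ of size $N-n$ has characteristic polynomial $L_n^*(z)=(-1)^{N-n}L_{N-n}(-z)$. Expanding $\det(z-T)$ gives
\begin{equation} \label{4.2}
L_nL_n^*+c_nL_{n-1}L_{n+1}^*=z^N
\end{equation}

For $n/N\to s$, the characteristic equation of \eqref{4.1} is
\begin{equation} \label{4.3}
\xi^2-(z-1+2s)\xi-s(1-s)=0
\end{equation}
For $0<s<1$, it has roots $\xi_\pm(s,z)$ with $\Real\xi_-<0<\Real\xi_+$, unless $\Real z=1-2s$ and $\abs{z}\geq1$. We extend $\xi_\pm$ by continuity where possible. Put $t_z=(1-\Real z)/2$. The root of larger modulus is $\xi_-$ for $s<t_z$, and $\xi_+$ for $s>t_z$. Define
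\begin{align*}
\psi(t,z)&=\int_0^t\log\abs{\xi_-}\,ds+\int_t^1\log\abs{\xi_+}\,ds\\
\lambda(t,z)&=\psi(0,z)-\psi(t,z)=\int_0^t\log\abs{\xi_+/\xi_-}\,ds
\end{align*}
These are continuous for $t\in[0,1]$ and $\abs{z}\leq1$. In $t$, the function $\psi$ is strictly increasing up to $t_z$ and strictly decreasing afterwards.

For $\abs{z}<1$, we have $\partial_z\log\xi_\pm=\pm((1-z)^2+4sz)^{-1/2}$. Also $\xi_+(s,0)=s$ and $\xi_-(s,0)=s-1$. Thus $\lambda(t,\cdot)$ is harmonic and nonconstant in the disk for $t>0$, and
\begin{equation} \label{4.4}
\psi(0,z)=\Real z-1,\qquad\psi(1,z)=-\Real z-1
\end{equation}
Further, $\log\max\abs{\xi_\pm(s,z)}$ is the logarithmic potential of the arcsine measure on the chord $\Real z=1-2s$ of the unit circle. The average of these measures over $s$ has the rotation invariant density $(2\pi)^{-1}(1-\abs{z}^2)^{-1/2}$. Hence
\begin{equation} \label{4.5}
\psi(t_z,z)>\log\abs{z}\ \text{ if }\abs{z}<1,\qquad\psi(t_z,z)=0\ \text{ if }\abs{z}=1
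\end{equation}

For $0\leq t<1$, let
\begin{align*}
U_t&=\{\Real z<1-2t\}\cup\{\abs{z}<1,\ \psi(t,z)>\log\abs{z}\}\\
\Gamma_t&=\{\abs{z}\leq1,\ \Real z\geq1-2t,\ \psi(t,z)=\log\abs{z}\}
\end{align*}
Then $U_t$ is open, and $\Gamma_t$ is compact, nonempty, and disjoint from $U_t$. By \eqref{4.5} and the monotonicity of $\psi$,
\begin{equation} \label{4.6}
U_t\cup\Gamma_t\subset U_s\qquad\text{for }s<t
\end{equation}

The asymptotics of these Laguerre polynomials are known \cite{SV,KM}. We prove the form we need directly.

\begin{lemma} \label{L4.1} Let $N\to\infty$ and $n/N\to t\in[0,1)$. Then $r_n=L_{n+1}/L_n$ converges, locally uniformly off $\Gamma_t$, to a nonzero root $\xi(t,z)$ of \eqref{4.3} with $s=t$. On $U_t$, we have $\xi=\xi_-$.
\end{lemma}

\begin{proof} We evaluate everything at points tending to a fixed $z\notin\Gamma_t$.

\emph{Case 1: $\Real z<1-2t$.} We have $r_m=z-d_m+c_m/r_{m-1}$. By induction, $\Real r_m\leq\Real z-d_m<0$ for $m\leq n$. So the $r_m$ stay in a compact subset of the left half-plane. The limiting map $\xi\mapsto z-1+2t+t(1-t)/\xi$ attracts such a set uniformly to its fixed point $\xi_-$. Hence $r_n\to\xi_-$. By symmetry, $L_n^*/L_{n+1}^*\to\xi_+$ if $n/N\to t\in(0,1]$ and $\Real z>1-2t$.

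\emph{Case 2: $\abs{z}>1$.} The function $1/r_n$ is a diagonal entry of the resolvent of a corner of $T$. So it is locally bounded in $\abs{z}>1$, and Case~1 and Vitali's theorem apply.

\emph{Case 3: $\abs{z}<1$ and $t_z\leq t\leq t_z+\eta$, with $\eta=\eta(z)$ small.} For $n/N$ near $t_z$, the one-step transfer matrices and their inverses are bounded. So by Case~1, on a small disk about $z$,
\[
\frac1N\log\Bigl(\|(L_n,L_{n+1})\|\,\|(L_{n+1}^*,c_{n+1}L_{n+2}^*)\|\Bigr)
\]
is close to $\psi(t_z,z)$. By \eqref{4.2} and \eqref{4.5}, the chordal distance between $r_n$ and $-c_{n+1}L_{n+2}^*/L_{n+1}^*$ tends to $0$ on this disk. If $t>t_z$, the second function tends to $-t(1-t)/\xi_+=\xi_-$, as required.

If $t=t_z$, note that the first function has negative real part to the left of the line $\Real z=d_n$, and the second has negative real part to the right of the line $\Real z=d_{n+1}$. These half-planes cover $\bbC$. So $r_n$ omits a neighborhood of $1$ on the disk, and Case~1 and Vitali's theorem apply again.

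\emph{Case 4: $\abs{z}\leq1$ and $t>t_z$.} Put $G_n=L_nL_n^*$. By \eqref{4.2},
\[
G_n=z^N+\kappa_nG_{n-1},\qquad\kappa_n=-c_nL_{n+1}^*/L_{n-1}^*\to\xi_-/\xi_+
\]
Take $m$ with $m/N$ slightly larger than $t_z$. Then $\abs{\kappa_j}\leq\theta<1$ for $m<j\leq n$, and
\[
G_n=\kappa_n\cdots\kappa_{m+1}G_m+z^N(1+\kappa_n+\kappa_n\kappa_{n-1}+\dots+\kappa_n\cdots\kappa_{m+2})
\]
If $\psi(t,z)>\log\abs{z}$, then $\abs{z}<1$. By Cases 1 and 3, the first term has modulus $e^{N\psi(t,z)+o(N)}$, so it dominates. Thus $G_{n+1}/G_n\to\xi_-/\xi_+$ and $r_n\to\xi_-$.

If $\psi(t,z)<\log\abs{z}$, Case~1 and the boundedness of the one-step matrices show that the first term is $o(\abs{z}^N)$, once $m/N$ is close enough to $t_z$. Thus $G_n/z^N\to(1-\xi_-/\xi_+)^{-1}$ and $r_n\to\xi_+$.
\end{proof}

Let $g_n=S_n/L_n$ be the Pad\'e approximants to $g_N=[(z-T)^{-1}]_{11}$, and put
\[
e_n=g_{n+1}-g_n=\frac{(-1)^nc_1\cdots c_n}{L_nL_{n+1}}
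\]
By Lemma~\ref{L4.1} and \eqref{4.6}, if $n/N\to s\in(0,1)$, then locally uniformly on $U_s$,
\begin{equation} \label{4.7}
e_n/e_{n-1}\to\xi_+/\xi_-,\qquad N^{-1}\log\abs{e_n}\to\lambda(s,\cdot)
\end{equation}

Next we choose the domain. Let $I=(-\infty,\frac14]$. By \eqref{4.4}, $\psi(1,x)>\log\abs{x}$ for $-1<x\leq\frac14$, so $I\subset U_t$ for every $t<1$. Also $\lambda(1,\frac14)=\frac12$. Fix $0<\tau<\tau'<1$ with
\begin{equation} \label{4.8}
\lambda(t,\tfrac14)>\tfrac14\qquad\text{for }\tau\leq t\leq\tau'
\end{equation}
Let $W$ be a bounded open neighborhood of the compact set $\bigcup_{\tau\leq t\leq\tau'}\Gamma_t$, with $\ol W\cap I=\emptyset$. We take
\[
D=\{\dist(z,I)<\delta\}\cup\{\abs{z}>1/\delta\}\cup\{\infty\}
\]
Here $\delta<\frac14$ is so small that $\ol D$ misses $\ol W$, that its part in $\abs{z}\leq2$ lies in $U_{\tau'}$, and that the following lemma holds. Note that $\xi(s,z)$ is then continuous on $[0,\tau']\times\ol D$, with $\xi(s,\infty)=\infty$.

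\begin{lemma} \label{L4.2} If $\delta$ is small, then whenever $s\leq\tau'$, $\zeta\in\ol W$, $\abs{\zeta}\leq1$, and $\lambda(s,\zeta)=\frac14$, there is a $v\neq0$ such that
\begin{equation} \label{4.9}
\frac{\xi(s,z)-\xi_-(s,\zeta)}{\xi(s,z)-\xi_+(s,\zeta)}\notin v\,q^{\bbZ}\quad\text{for all }z\in\ol D,\qquad\text{where } q=\frac{\xi_+(s,\zeta)}{\xi_-(s,\zeta)}
\end{equation}
\end{lemma}

\begin{proof} These pairs $(s,\zeta)$ form a compact set, on which $s>t_\zeta$, so $\abs{q}>1$. Fix one pair. As $z$ runs over $I\cup\{\infty\}$, the left side of \eqref{4.9} runs over a compact subset of $\bbC\setminus\{0\}$ of zero area. So almost every $v$ works on $I\cup\{\infty\}$. Only finitely many powers of $q$ matter, so the same $v$ works for all nearby pairs and all small $\delta$. Compactness finishes the proof.
\end{proof}

For $\tau<t<\tau'$, call a rational function $\pi$ of degree $k\geq1$, with $\pi(\infty)=0$, \emph{$t$-admissible} if its indices $1,\dots,k$ are normal, its polynomials $P_1,\dots,P_k$ have no zeros in $\ol D$, and its poles lie in $W\cap U_t$. This is an open condition. By \eqref{4.6}, it holds for $1/(z-\zeta)$ with $\zeta\in\Gamma_{\tau'}$.

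\begin{proposition} \label{P4.3} Let $\pi$ be $t$-admissible and $\tau<t'<t$. Then there are $t'$-admissible functions of arbitrarily high degree that are arbitrarily close to $\pi$ on $\abs{z}\geq1/\delta$ and arbitrarily large at $z=\frac14$.
\end{proposition}

\begin{proof} After a small perturbation, $\pi=\sum_{j=1}^kw_j/(z-\zeta_j)$ with distinct $\zeta_j$ and $w_j\neq0$. For each $j$, there is at most one $s_j\in[0,t]$ with $\lambda(s_j,\zeta_j)=\frac14$. If it exists, then $\abs{\zeta_j}<1$ and $s_j>t_{\zeta_j}$. Since $\lambda(s,\cdot)$ is harmonic and nonconstant, a further perturbation makes the $s_j$ that exist distinct from each other and from $t$.

We will choose numbers $y_j\neq0$ below, depending only on $\pi$. If $s_j$ exists, let $m_j=\lfloor s_jN\rfloor$. Put $\veps=e^{-N/4}$. By \eqref{4.7}, a branch of $N^{-1}\log(\veps e_{m_j})$ converges near $\zeta_j$ to a nonconstant analytic function that vanishes at $\zeta_j$. By Hurwitz's theorem, there are points $\zeta_j^N\to\zeta_j$ with
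\begin{equation} \label{4.10}
\veps e_{m_j}(\zeta_j^N)=y_j
\end{equation}
For the other $j$, put $\zeta_j^N=\zeta_j$. Define
\[
f_N=\sum_j\frac{w_j}{z-\zeta_j^N}+\veps g_N=\frac AB+\veps g_N,\qquad B=\prod_j(z-\zeta_j^N)
\]
Thus we add point masses to the Laguerre functional, as in Uvarov's transformation \cite{Uva}.

We claim that for large $N$ and all $n\leq tN$, every solution $P$ of \eqref{1.1} for $f_N$ has degree $n$ and no zeros in $\ol D$. For $n\leq k$, this holds because $f_N\to\pi$ near infinity. For $n>k$, it suffices to show that each sequence with $N\to\infty$ and $n/N\to s\in[0,t]$ has a subsequence along which the claim holds.

\smallskip
\emph{The case $s=0$.} Let $\calL$ be the functional of $f_N$. For $z\in\ol D$, let $h_z(x)=(x-z)/(1-z)$, with $h_\infty=1$. If $P(z)=0$, or if $z=\infty$ and $\deg P<n$, then the bilinear form $(\phi,\phi')\mapsto\calL(h_z\phi\phi')$ is degenerate on the polynomials of degree less than $n$. As a basis, take the $k$ Lagrange polynomials for the nodes $\zeta_j^N$, followed by $\veps^{-1/2}B\ell_m$ for $0\leq m<n-k$. Here $\ell_m$ are the orthonormal polynomials of $T$.

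The corner of $T$ of size $n+2k$ is within $o(1)$ of the identity in norm. So, uniformly in $z$, the matrix of the form is within $o(1)$ in norm of the diagonal matrix with entries $w_jh_z(\zeta_j)$, followed by copies of $B(1)^2$. These entries are bounded away from $0$, since $\zeta_j\notin\ol D$ and $1\notin U_t$. Hence the form is nondegenerate.

\smallskip
\emph{The case $s>0$.} Put $X=(BQ-AP)/\veps$. Then \eqref{1.1} gives $BPg_N-X=O(z^{k-n-1})$. Since $L_nS_{n-1}-L_{n-1}S_n$ is a nonzero constant, there are polynomials $\alpha,\beta$ with
\[
(BP,X)=\alpha\,(L_n,S_n)+\beta\,(L_{n-1},S_{n-1})
\]
Cramer's rule and $L_mg_N-S_m=O(z^{-m-1})$ give $\deg\alpha\leq k$ and $\deg\beta\leq k-1$. We have
\begin{equation} \label{4.11}
\Phi:=\frac{BP}{L_n}=\alpha+\frac{\beta}{r_{n-1}},\qquad\frac{X}{L_n}=\Phi g_n-\frac{\beta e_{n-1}}{r_{n-1}}
\end{equation}
At $\zeta_j^N$, we have $B=0$ and $\veps X=-w_jB'P$. Therefore
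\begin{equation} \label{4.12}
\Phi=0\quad\text{and}\quad w_j\Phi'=\veps e_{n-1}\,\beta/r_{n-1}\qquad\text{at }\zeta_j^N
\end{equation}

Scale $P$ and pass to a subsequence so that $(\alpha,\beta)$ has a nonzero limit, which we denote by the same letters. Motivated by \eqref{4.3}, put
\[
z(\xi)=1-2s+\xi-\frac{s(1-s)}{\xi},\qquad F(\xi)=\alpha(z(\xi))+\frac{\beta(z(\xi))}{\xi}
\]
By Lemma~\ref{L4.1}, $\Phi(z)\to F(\xi(s,z))$ off $\Gamma_s$. Also
\begin{equation} \label{4.13}
F(\xi_+)-F(\xi_-)=\beta(z)(\xi_+^{-1}-\xi_-^{-1})
\end{equation}
so $F\not\equiv0$. Now $\xi^kF$ is a polynomial of degree at most $2k$. We regard it as having exactly $2k$ zeros, counting any loss of degree as zeros at $\infty$. It is enough to show that none of them lies in $\xi(s,\ol D)$. For then $P/L_n=\Phi/B$ converges uniformly on $\ol D$, including $\infty$, to a function without zeros.

Write $\xi_j^\pm=\xi_\pm(s,\zeta_j)$. These $2k$ points are distinct and lie outside $\xi(s,\ol D)$. We may assume that each $\veps e_{n-1}(\zeta_j^N)$ has a limit $y$ in the Riemann sphere. By \eqref{4.12}, if $y=0$, then $F$ has a double zero at $\xi_j^-$. If $y=\infty$, then $\beta(\zeta_j)=0$, so $F$ vanishes at both $\xi_j^-$ and $\xi_j^+$. By \eqref{4.7}, the first alternative holds if $\lambda(s,\zeta_j)<\frac14$, and the second if $\lambda(s,\zeta_j)>\frac14$.

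This accounts for all $2k$ zeros, unless $s=s_j$ and $y\neq0,\infty$ for one (and so only one) index $j$. In that event, \eqref{4.7} and \eqref{4.10} give $y\in y_jq^{\bbZ}$, where $q=\xi_j^+/\xi_j^-$. We then know $2k-1$ zeros, so
\[
F(\xi)=F_j(\xi)(\xi-\xi_j^-)(\kappa\xi+\kappa')
\]
Here $F_j$ is $\xi^{-k}$ times the monic polynomial with the zeros contributed by the other poles. It depends only on $\pi$ and $j$, and $F_j(\xi_j^\pm)\neq0$. Let $\eta\in\bbC\cup\{\infty\}$ be the zero of the last factor. By \eqref{4.13}, the limit of the second equation in \eqref{4.12} reads
\[
\frac{\eta-\xi_j^-}{\eta-\xi_j^+}=C_j\,y
\]
where $C_j\neq0$ depends only on $\pi$ and $j$. We now specify $y_j=v/C_j$, with $v$ given by Lemma~\ref{L4.2} for $(s_j,\zeta_j)$. Then $\eta\notin\xi(s,\ol D)$, and the claim is proved.

\smallskip
Finally, take $n=\lfloor tN\rfloor$, so that $s=t$, and consider $\hat\pi=Q/P$ along a subsequence as above. Since no $s_j$ equals $t$, all zeros of $F$ are among the $\xi_j^\pm$. So the zeros of $P$ accumulate only on $\Gamma_t\cup\{\zeta_1,\dots,\zeta_k\}$, which lies in $W\cap U_{t'}$ by \eqref{4.6}. Thus $\hat\pi$ is $t'$-admissible for large $N$. By \eqref{4.11},
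\[
\hat\pi-\frac AB=\veps\Bigl(g_n-\frac{\beta e_{n-1}}{r_{n-1}\Phi}\Bigr)
\]
This is $O(\veps)$ on $\abs{z}\geq1/\delta$.

At $z=\frac14$, the function $\lambda(\cdot,\frac14)$ attains its maximum over $[0,t]$ only at $t$, where $\abs{\xi_+}>\abs{\xi_-}$. So \eqref{4.7} gives $g_n/e_{n-1}\to\xi_+/(\xi_+-\xi_-)$. With \eqref{4.13}, we get at this point
\[
\frac{\hat\pi-A/B}{\veps e_{n-1}}\to\frac{\xi_+}{\xi_+-\xi_-}\,\frac{F(\xi_+)}{F(\xi_-)}\neq0
\]
By \eqref{4.7} and \eqref{4.8}, $\veps e_{n-1}(\frac14)\to\infty$. Hence $\hat\pi(\frac14)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem 3] Choose $\tau'>t_1>t_2>\cdots>\tau$, and put $R=1/\delta$. By Proposition~\ref{P4.3}, we can successively find $t_i$-admissible functions $\pi^{(i)}$, of increasing degrees $k_i$, with $\abs{\pi^{(i)}(\frac14)}>i$.

Once $\pi^{(i)}$ is chosen, there is an $\eta_i>0$ with the following property. If $f$ is analytic and within $\eta_i$ of $\pi^{(i)}$ on $\abs{z}>R$, and $f(\infty)=0$, then its indices up to $k_i$ are normal, its $P_1,\dots,P_{k_i}$ have no zeros in $\ol D$, and $\abs{\pi_{k_i}(\frac14)}>i$. Indeed, these are open conditions on finitely many Laurent coefficients. We also require
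\begin{equation} \label{4.14}
\eta_i\leq\bigl(2+\max\nolimits_{\ol D}\abs{\pi^{(i)}}\bigr)^{-i}
\end{equation}
Make the later steps so small that $f=\lim\pi^{(i)}$ exists on $\abs{z}>R$ and is within $\eta_i$ of $\pi^{(i)}$ for each $i$. Then all indices of $f$ are normal, and (i) and (ii) hold.

If $f$ continued analytically to $D$, then \eqref{4.14} and the two-constants theorem, applied on a relatively compact subdomain, would give $\pi^{(i)}(\frac14)\to f(\frac14)$. This is false, so (iii) holds.

It remains to see that $J$ is bounded. This follows from the boundedness of the zeros (compare \cite{B2}). Let $\theta_n=a_n^2P_{n-1}/P_{n+1}$, so that $1+\theta_n=(z-b_{n+1})P_n/P_{n+1}$. One of the annuli $R<\abs{z}<3R$ and $3R<\abs{z}<5R$ misses $b_{n+1}$, and there $\theta_n$ omits $0$, $-1$, and $\infty$. On the middle circle of that annulus, $\theta_n$ has winding number $-2$, while $1+\theta_n$ has winding number $0$ or $-1$. So $\abs{\theta_n}\leq1$ somewhere on the circle. By Schottky's theorem and the Schwarz lemma, $\abs{\theta_n(z)}\leq C\abs{z}^{-2}$ for $\abs{z}\geq4R$, with $C$ independent of $n$. This bounds $a_n$. It also bounds $b_{n+1}$, since $\theta_n(b_{n+1})=-1$ if $\abs{b_{n+1}}\geq4R$.

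By (iii), $D$ meets $\spec(J)$. As $D$ is connected and contains $\infty$, it meets the outer boundary of $\spec(J)$.
\end{proof}

\end{document}
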